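\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\iy}{\infty}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf A short proof of the characterization of scattering data\\
for the matrix Sturm--Liouville equation on the line}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\bf Abstract.} A short, self-contained proof is given of Bondarenko's description of the
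scattering data of Hermitian matrix potentials with finite first moment. Necessity rests on one
resolvent estimate, and sufficiency on one vanishing lemma.

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
-Y''+Q(x)Y=\rho^2Y,\qquad x\in\R,
\end{equation}
whose potential is an $m\times m$ matrix function such that
\begin{equation}\label{class}
Q=Q^*,\qquad \int_{-\iy}^{\iy}(1+|x|)\,\|Q(x)\|\,dx<\iy .
\end{equation}
The question is which collections occur as scattering data of such potentials.

For $m=1$ the answer is due to L.D.~Faddeev \cite{Fad} and V.A.~Marchenko \cite{Mar}; see also
P.~Deift and E.~Trubowitz \cite{DT}. The matrix problem on the half-line was solved by
Z.S.~Agranovich and V.A.~Marchenko \cite{AM}, and for general boundary conditions by T.~Aktosun and
R.~Weder \cite{AW}. On the line, the matrix Gelfand--Levitan--Marchenko equation appears in
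\cite{WK,Olm}, and the small-energy asymptotics was found in \cite{AKM}. Necessary and sufficient
conditions were obtained by N.~Bondarenko \cite{Bon}. We give a new proof of her theorem
(Theorem~\ref{thm:main} below), in which the two long parts of the original argument are
replaced by short ones.

\begin{itemize}
\item In \cite[Sections 2.4--2.6]{Bon}, the poles of the transmission matrix $D^{-1}$ and the weight
matrices are studied by differentiating Wronskians in $\rho$. Boundedness of $D^{-1}$ at $\rho=0$
requires truncation of the potential, a uniform count of eigenvalues and the maximum principle.
Here all of this is read off from the resolvent, through inequality \eqref{key}.
\item In \cite[Section 5.1]{Bon}, the potentials built from the left and the right data are matched
by three applications of Liouville's theorem, first for large $|x|$, and then by a uniqueness
theorem. Here they are matched for all $x$ at once by Lemma~\ref{lem:van}, the same lemma that
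solves the integral equation. The point is that this lemma tolerates a singularity $o(\rho^{-1})$
at the origin.
\end{itemize}

The plan of solving both integral equations and comparing the solutions, including the function $h$
of Section~5, comes from \cite{Fad,Mar,Bon}. Vanishing lemmas based on positivity are a standard tool
for Riemann--Hilbert problems \cite{Zhou,GT}, and the Hardy space view of the left and the right data
is developed in \cite{VY}. Lemma~\ref{lem:finite} is a form of Bargmann's argument \cite{Bar}. The
Wronskian identities and the half-line estimates in Lemma~\ref{lem:jost} and
Theorems~\ref{thm:GLM} and~\ref{thm:inv} are classical \cite{AM,Mar,DT}. We prove them as well, so
that no result of scattering theory is assumed.

Section~2 introduces the scattering data and establishes their properties. The integral equation is
derived in Section~3 and solved in Section~4. Section~5 contains the main theorem.

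Our notation is as follows. The symbol $\|\cdot\|$ denotes the Euclidean norm or the operator norm,
$\|\cdot\|_p$ is the norm of $L_p(0,\iy)$, and $I$ is the identity. Primes on functions of $(x,\rho)$
are derivatives in $x$. We put $\C_+=\{\im\rho>0\}$ and $\tilde X(\rho)=X(-\bar\rho)^*$, and $H^2$ is the
matrix Hardy space in $\C_+$. In estimates for $x\ge a$, the constant $c$ may depend on $a$. We shall
use twice the implication
\begin{equation}\label{tail}
g\ge0,\quad \int_a^\iy(1+|x|)g(x)\,dx<\iy\quad\Longrightarrow\quad
\int_a^\iy(1+|x|)\Bigl(\int_x^\iy g\Bigr)^2dx<\iy .
\end{equation}
It holds because $\int_x^\iy g$ is integrable on $(a,\iy)$ and is $O((1+|x|)^{-1})$ there.

\section{The scattering data and their properties}

{\bf 2.1. Jost solutions.} In this subsection, statements about $F_+$ need only that $Q=Q^*$ and that
the integral in \eqref{class} converges over every half-line $(a,\iy)$. Put $\sigma(x)=\int_x^\iy\|Q\|$.

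\begin{lem}\label{lem:jost}
For $\im\rho\ge0$, equation \eqref{eq} has a matrix solution
$$
F_+(x,\rho)=e^{i\rho x}E_+(x,\rho),\qquad E_+(x,\rho)=I+\int_0^\iy B(x,s)e^{i\rho s}\,ds .
$$
The kernel is absolutely continuous in $s$, $B(x,0)=\frac12\int_x^\iy Q$, and $\|B(x,\cdot)\|_1\to0$ as
$x\to+\iy$. For $x\ge a$,
\begin{equation}\label{estB}
\|B(x,\cdot)\|_\iy+\|B_s(x,\cdot)\|_1\le c\,\sigma(x),\qquad
\bigl\|B_s(x,\cdot)+\tfrac14Q(x+\cdot/2)\bigr\|_\iy\le c\,\sigma(x)^2 .
\end{equation}
The functions $E_+$, $E_+'$ are analytic in $\C_+$ and continuous in $\overline{\C_+}$, and
$\|E_+'\|\le c\,\sigma(x)$. As $|\rho|\to\iy$, we have $E_+=I+O(\rho^{-1})$ in $\overline{\C_+}$ and $E_+'=o(1)$ on $\R$.
\end{lem}

\begin{proof}
With the convention $B=0$ for $s<0$, consider the Volterra equation
\begin{equation}\label{volt}
B(x,s)=\frac12\int_{x+s/2}^\iy Q(t)\,dt+\frac12\int_x^\iy Q(t)\int_{s-2(t-x)}^sB(t,r)\,dr\,dt,\qquad s\ge0 .
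\end{equation}
The map $b\mapsto\frac12\int_{s-2(t-x)}^sb$ has norm at most $t-x$ in $L_1$. Hence the iterations converge, and
$1+\|B(x,\cdot)\|_1\le\exp\int_x^\iy(t-x)\|Q(t)\|\,dt$. Now \eqref{volt} gives
$\|B(x,\cdot)\|_\iy\le c\,\sigma(x)$. The rest of \eqref{estB} follows from
$$
B_s(x,s)+\tfrac14Q(x+s/2)=\frac12\int_x^\iy Q(t)\bigl[B(t,s)-B(t,s-2(t-x))\bigr]dt .
$$
The Fourier transform of \eqref{volt} reads
$$
E_+=I+\int_x^\iy\frac{e^{2i\rho(t-x)}-1}{2i\rho}\,Q(t)E_+(t,\rho)\,dt,\quad\text{so}\quad
E_+'=-\int_x^\iy e^{2i\rho(t-x)}Q(t)E_+(t,\rho)\,dt .
$$
These formulas give \eqref{eq} and, with the Riemann--Lebesgue lemma, the remaining claims.
\end{proof}

Define $F_-(x,\rho)=e^{-i\rho x}E_-(x,\rho)$ as the solution $F_+$ of the reflected potential $Q(-\,\cdot)$,
evaluated at $-x$. The functions $\tilde F_\pm$ solve $-Z''+ZQ=\rho^2Z$. The Wronskian
$\langle Z,Y\rangle=Z'Y-ZY'$ of such a solution with a solution of \eqref{eq} is constant. Letting
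$x\to\pm\iy$, we find
\begin{equation}\label{wr}
\langle\tilde F_\pm(\rho),F_\pm(\rho)\rangle=0\quad(\im\rho\ge0),\qquad
\langle\tilde F_\pm(\rho),F_\pm(-\rho)\rangle=\pm2i\rho I\quad(\rho\in\R).
\end{equation}
For a vector solution $Y$ of \eqref{eq} with $\im\rho\ge0$, we also have
\begin{equation}\label{decay}
Y,Y'\in L_2\ \text{near}\ \pm\iy\quad\Longrightarrow\quad Y=F_\pm v\ \text{ for some } v\in\C^m .
\end{equation}
Indeed, the constant $\langle\tilde F_\pm,Y\rangle$ is then square integrable on a half-line, so it is zero.
This condition singles out an $m$-dimensional space of solutions, which by \eqref{wr} is spanned by
the columns of $F_\pm$.

\medskip

{\bf 2.2. Reflection coefficients.} For real $\rho\ne0$, the columns of $F_+(x,\pm\rho)$ form a basis of
solutions by \eqref{wr}. Thus there are unique matrices $C(\rho)$, $D(\rho)$ with
\begin{equation}\label{CD}
F_-(x,\rho)=F_+(x,\rho)C(\rho)+F_+(x,-\rho)D(\rho),
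\end{equation}
namely
\begin{equation}\label{CDwr}
2i\rho D(\rho)=\langle\tilde F_+(\rho),F_-(\rho)\rangle,\qquad
2i\rho C(\rho)=-\langle\tilde F_+(-\rho),F_-(\rho)\rangle .
\end{equation}
The first formula extends $D$ to $\C_+$.

\begin{lem}\label{lem:S}
The function $D$ is analytic in $\C_+$, $\rho D$ is continuous in $\overline{\C_+}$, and
$D=I+O(\rho^{-1})$ at infinity. For real $\rho\ne0$, the matrix $D$ is invertible, the \emph{right reflection
coefficient} $S_+=CD^{-1}$ is continuous, and
\begin{equation}\label{unit}
S_+(\rho)^*=S_+(-\rho),\qquad (D^*)^{-1}D^{-1}=I-S_+^*S_+ .
\end{equation}
In particular, $\|S_+\|<1$ and $\|D^{-1}\|\le1$. On the real axis, $S_+=o(\rho^{-1})$ at infinity and
$\rho(S_++I)D\to0$ as $\rho\to0$.
\end{lem}

\begin{proof}
At $x=0$, formulas \eqref{CDwr} become
$$
2i\rho D=2i\rho\tilde E_+E_-+\tilde E_+'E_--\tilde E_+E_-',\qquad 2i\rho C=E_+^*E_-'-(E_+')^*E_- .
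$$
By Lemma~\ref{lem:jost}, this gives the regularity and the behavior at infinity. Substituting
\eqref{CD} into the identities \eqref{wr} for $F_-$, we get $C(-\rho)^*D(\rho)=D(-\rho)^*C(\rho)$ and
$D^*D=I+C^*C$. So $D$ is invertible and \eqref{unit} holds. Finally,
$2i\rho(C+D)=\langle\tilde F_+(\rho)-\tilde F_+(-\rho),F_-(\rho)\rangle\to0$ as $\rho\to0$.
\end{proof}

The passage from right to left is pure algebra.

\begin{lem}\label{lem:alg}
Let $S_+$, $D$ be any matrix functions on $\R\setminus\{0\}$ satisfying \eqref{unit}, and put
\begin{equation}\label{S-}
S_-(\rho)=-D(\rho)^*S_+(\rho)^*\bigl(D(-\rho)^*\bigr)^{-1}.
\end{equation}
Then $S_-(\rho)^*=S_-(-\rho)$ and $\|S_-(\rho)\|=\|S_+(\rho)\|$. If matrix functions $f_\pm$ satisfy the first of the
following identities on $\R\setminus\{0\}$, then they satisfy the second:
\begin{equation}\label{pair}
f_+(-\rho)+f_+(\rho)S_+(\rho)=f_-(\rho)D(\rho)^{-1},\qquad
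f_-(-\rho)+f_-(\rho)S_-(\rho)=f_+(\rho)\tilde D(\rho)^{-1}.
\end{equation}
\end{lem}

\begin{proof}
Write $S=S_+(\rho)$. Relations \eqref{unit} at $\pm\rho$ say that $DD^*=(I-S^*S)^{-1}$ and
$\tilde D^*\tilde D=(I-SS^*)^{-1}$. Hence $DD^*S^*=S^*\tilde D^*\tilde D$, that is,
$$
S_-=-D^*S^*\tilde D^{-1}=-D^{-1}S^*\tilde D^* .
$$
The adjoint of the second expression is the first one taken at $-\rho$. Moreover,
$S_-S_-^*=D^*S^*S(D^*)^{-1}$ has the same eigenvalues as $S^*S$. Lastly, add the equalities
$$
f_-(-\rho)=[f_+(\rho)+f_+(-\rho)S^*]\tilde D^*,\qquad f_-(\rho)S_-=-[f_+(-\rho)+f_+(\rho)S]S^*\tilde D^* .
$$
The sum is $f_+(I-SS^*)\tilde D^*=f_+\tilde D^{-1}$.
\end{proof}

\medskip

{\bf 2.3. Eigenvalues and weight matrices.} Since $Q$ is integrable, the expression $-Y''+QY$ on its
maximal domain in $L_2(\R;\C^m)$ is a self-adjoint operator $L$. It is bounded below, and its quadratic
form is $\int(\|Y'\|^2+Y^*QY)$ on the Sobolev space $W_2^1$. These facts are standard.

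\begin{lem}\label{lem:finite}
The negative spectrum of $L$ consists of finitely many eigenvalues. There are no other eigenvalues.
\end{lem}

\begin{proof}
By \eqref{class}, finitely many points cut $\R$ into intervals $\Delta$, each with a finite endpoint $p$ such that
$\int_\Delta|t-p|\,\|Q(t)\|\,dt\le1$. If $Y\in W_2^1$ vanishes at all these points, then
$\|Y(t)\|^2\le|t-p|\int_\Delta\|Y'\|^2$ on $\Delta$, so the form is nonnegative on $Y$. Such $Y$ form a subspace
of finite codimension. Hence the negative spectral subspace is finite-dimensional. For real $\rho$,
an eigenfunction would equal $F_+v$ by \eqref{decay}, and this is in $L_2$ only for $v=0$.
\end{proof}

Denote the distinct eigenvalues by $\rho_k^2$, where $\rho_k=i\tau_k$, $\tau_k>0$, $k=1,\dots,N$.

\begin{lem}\label{lem:res}
The zeros of $\det D$ in $\C_+$ are exactly the points $\rho_k$, and $D^{-1}=O(1)$ as $\rho\to0$ in
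$\overline{\C_+}$. The limits $T_k=\lim_{\rho\to\rho_k}(\rho-\rho_k)D(\rho)^{-1}$ exist, and there are unique
\emph{weight matrices} $N_k^+$ such that
\begin{equation}\label{weight}
F_-(x,\rho_k)T_k=iF_+(x,\rho_k)N_k^+ .
\end{equation}
They satisfy $N_k^+=(N_k^+)^*\ge0$ and $T_k=C_kN_k^+$ with $\det C_k\ne0$.
\end{lem}

\begin{proof}
Fix $a>0$ so that $\|E_\pm(x,\rho)-I\|\le\frac12$ for $\pm x\ge a$, $\im\rho\ge0$. Let $\tau=\im\rho>0$ and
$\rho^2\notin\spec L$. Take $f\in L_2$ with compact support in $[a,\iy)$, and put $Y=(L-\rho^2)^{-1}f$. By
\eqref{decay}, $Y=F_-v$ for $x<a$, and $\langle\tilde F_+,Y\rangle=0$ for large $x$. Integrating
$\langle\tilde F_+,Y\rangle'=\tilde F_+f$ and using \eqref{CDwr}, we obtain
\begin{equation}\label{green}
-2i\rho D(\rho)v=\int\tilde F_+(t,\rho)f(t)\,dt .
\end{equation}
Given $w\in\C^m$, choose $f=\tau\tilde F_+^{-1}w$ on $[a,a+1/\tau]$ and $f=0$ elsewhere. The right side of
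\eqref{green} is then $w$, so $D(\rho)$ is invertible. Also
$$
\|f\|_{L_2}\le2e^{\tau a+1}\tau^{1/2}\|w\|,\qquad
\|Y\|_{L_2}\ge\|F_-v\|_{L_2(-\iy,-a)}\ge(8\tau)^{-1/2}e^{-\tau a}\|v\| .
$$
Since $\|(L-\rho^2)^{-1}\|=1/\dist(\rho^2,\spec L)$, we arrive at
\begin{equation}\label{key}
\|D(\rho)^{-1}\|\le c\,e^{2\tau a}\,\frac{|\rho|\,\tau}{\dist(\rho^2,\spec L)} .
\end{equation}
For real $r$ we have $|\rho-r|\,|\rho+r|\ge|\rho|\tau$, because both factors are at least $\tau$ and one of them is at
least $|\rho|$. Thus $\dist(\rho^2,[0,\iy))\ge|\rho|\tau$, and \eqref{key} shows that $D^{-1}$ is bounded near the
origin. It also shows that $D^{-1}$ has at most a simple pole at $\rho_k$.

Let the $n$ columns of $\Psi(x)$ be an orthonormal basis of $\ker(L-\rho_k^2)$. By \eqref{decay},
$\Psi=F_-(\cdot,\rho_k)U=F_+(\cdot,\rho_k)V$, where $U$, $V$ are $m\times n$ matrices of rank $n$. For fixed $f$,
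the function $(\rho_k^2-\rho^2)Y$ tends to the projection $\Psi\int\Psi^*f$ as $\rho\to\rho_k$. Computing the same
limit for $x<a$ from \eqref{green}, we get
$$
F_-(x,\rho_k)\,UV^*w=-iF_-(x,\rho_k)\,T_kw,\qquad w=\int F_+(t,\rho_k)^*f(t)\,dt .
$$
The vector $w$ is arbitrary, so $T_k=iUV^*\ne0$. In particular, $\det D(\rho_k)=0$, and \eqref{weight} holds
precisely for $N_k^+=VV^*$. As $U$ and $V$ both have rank $n$, there is an invertible $C_k$ with
$iU=C_kV$.
\end{proof}

The \emph{right scattering data} of $Q$ are $J_+=\{S_+,\rho_k,N_k^+\}$, with the same normalization as in \cite{Bon}.

\section{The Gelfand--Levitan--Marchenko equation}

Consider any collection $J=\{S,\rho_k,N_k\}$, where $S\in L_2(\R)\cap L_\iy(\R)$ and the points
$\rho_k=i\tau_k\in\C_+$ are distinct. Put
$$
R(x)=\frac1{2\pi}\int_{-\iy}^\iy S(\rho)e^{i\rho x}\,d\rho,\qquad M(x)=R(x)+\sum_{k=1}^NN_ke^{-\tau_kx}.
$$
We say that $S$ has \emph{property} (R) if $R$ is locally absolutely continuous and
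$$
\int_a^\iy\bigl(\|R(x)\|+(1+|x|)\|R'(x)\|\bigr)dx<\iy\quad\text{for every }a\in\R .
$$
The same requirement on $M$ is equivalent to this one.

Let $\cH$ be the space of functions $g+\sum_k a_k/(\rho-\rho_k)$ with $g\in H^2$ and constant matrices $a_k$.
Its elements are determined by their boundary values, and it is stable under multiplication by
bounded analytic functions. It contains every function that is analytic in $\C_+$ except for simple
poles at the $\rho_k$ and is $O((1+|\rho|)^{-1})$ away from them.

Let $x\in\R$ and $\gamma\in\{0,1\}$. A matrix function $f$, analytic in $\C_+$, \emph{solves problem}
$P_\gamma(J,x)$ if the function $v(\rho)=f(-\rho)+f(\rho)S(\rho)e^{2i\rho x}$, $\rho\in\R$, satisfies
\begin{equation}\label{P}
v-\gamma I\in\cH,\qquad \Res_{\rho=\rho_k}v=if(\rho_k)N_ke^{2i\rho_kx},\quad k=1,\dots,N .
\end{equation}

\begin{lem}\label{lem:four}
Let $b\in L_1\cap L_2(0,\iy)$. The function $f=\gamma I+\int_0^\iy b(s)e^{i\rho s}ds$ solves $P_\gamma(J,x)$ if and only if
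\begin{equation}\label{GLM}
b(s)+\gamma M(2x+s)+\int_0^\iy b(t)M(2x+s+t)\,dt=0\quad\text{for a.e. }s>0 .
\end{equation}
\end{lem}

\begin{proof}
Conditions \eqref{P} mean that the square integrable function
$$
g=v-\gamma I-\sum_k\frac{if(\rho_k)N_ke^{2i\rho_kx}}{\rho-\rho_k}
$$
lies in $H^2$. By the Paley--Wiener theorem, this means that $\frac1{2\pi}\int ge^{i\rho s}d\rho=0$ for $s>0$. Since
$-i/(\rho-\rho_k)=\int_0^\iy e^{-\tau_ks}e^{-i\rho s}ds$, this transform is the left side of \eqref{GLM}.
\end{proof}

For $\gamma=1$, \eqref{GLM} is the Gelfand--Levitan--Marchenko equation.

\begin{thm}\label{thm:GLM}
Let $J=J_+$ be the scattering data of a potential \eqref{class}. Then $b=B(x,\cdot)$ satisfies \eqref{GLM} with
$\gamma=1$ for every $x$, and $S_+$ has property {\rm(R)}.
\end{thm}

\begin{proof}
By \eqref{CD}, $E_+(x,-\rho)+E_+(x,\rho)S_+e^{2i\rho x}=E_-(x,\rho)D^{-1}$. By Lemmas~\ref{lem:jost},
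\ref{lem:S} and~\ref{lem:res}, the right side lies in $I+\cH$, and \eqref{weight} gives the residues required in
\eqref{P}. So \eqref{GLM} holds.

The integral in \eqref{GLM} is bounded and continuous in $s$, because both factors are in $L_2$. Hence $M$
is continuous and bounded on right half-lines. Since $B_s(x,\cdot)\in L_1$, the integral can be
differentiated in $s$. Thus $M$ is locally absolutely continuous, and
$$
M'(2x+s)+B_s(x,s)=B(x,0)M(2x+s)+\int_0^\iy B_t(x,t)M(2x+s+t)\,dt .
$$
For large $x$ we have $\|B(x,\cdot)\|_1\le\frac12$, so \eqref{GLM} and \eqref{estB} give
$\|M(2x+\cdot)\|_\iy\le c\,\sigma(x)$. In particular, $M$ is integrable near $+\iy$. The last display and
\eqref{estB} now yield
$$
\bigl\|M'(2x+s)-\tfrac14Q(x+s/2)\bigr\|\le c\,\sigma(x)^2\quad\text{for a.e. }s>0 .
$$
Use this for large integers $x$ and $0<s<2$. By \eqref{class} and \eqref{tail}, $y\|M'(y)\|$ is integrable near $+\iy$.
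\end{proof}

\section{Solving the Gelfand--Levitan--Marchenko equation}

From now on, $J=\{S,\rho_k,N_k\}$ is not assumed to come from a potential.

\medskip

{\bf Condition A.} The function $S$ is continuous on $\R\setminus\{0\}$, where $\|S(\rho)\|<1$ and
$S(\rho)^*=S(-\rho)$. It is $o(\rho^{-1})$ at infinity and has property (R). The numbers $\rho_k=i\tau_k$, $\tau_k>0$,
are distinct, and $N_k=N_k^*\ge0$.

\medskip

This is Condition A$_+$ of \cite{Bon}. The requirements $R\in L_2$ and $R=R^*$ listed there follow from the others.

\begin{lem}[vanishing lemma]\label{lem:van}
Let $J$ satisfy Condition A, and let $u$ solve $P_0(J,x)$. Suppose that $\frac{\rho}{\rho+i}u\in H^2$, that
$\rho u(\rho)\to0$ as $\rho\to0$ along $\R$, and that $v(\rho)=u(-\rho)+u(\rho)S(\rho)e^{2i\rho x}$ is bounded on $\R$.
Then $u=0$.
\end{lem}

\begin{proof}
For $\eps>0$ we have $\frac{\rho}{\rho+i\eps}\tilde u\in H^2$, and $v\in\cH$. Put $\varphi=\tr(v\tilde u)$. The residue
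theorem and \eqref{P} give
$$
\int_{-\iy}^\iy\frac{\rho\,\varphi(\rho)}{\rho+i\eps}\,d\rho
=-2\pi\sum_k\frac{\tau_ke^{-2\tau_kx}}{\tau_k+\eps}\tr\bigl(u(\rho_k)N_ku(\rho_k)^*\bigr)\le0 .
$$
On the real axis, with $|\cdot|$ denoting the Hilbert--Schmidt norm,
$$
\re\varphi(\rho)\ge|u(-\rho)|^2-\tfrac12\|S(\rho)\|\bigl(|u(\rho)|^2+|u(-\rho)|^2\bigr).
$$
Take the real part of the integral. Since $\|S(\rho)\|$ is even, we obtain
$$
\int_{-\iy}^\iy\frac{\rho^2}{\rho^2+\eps^2}\bigl(1-\|S\|\bigr)|u|^2\,d\rho
\le\int_{-\iy}^\iy\frac{\rho^2\re\varphi}{\rho^2+\eps^2}\,d\rho
\le\int_{-\iy}^\iy\frac{\eps}{\rho^2+\eps^2}\,|\rho\varphi(\rho)|\,d\rho .
$$
The last integral contains the Poisson kernel. It tends to zero as $\eps\to0$, because $\rho\varphi(\rho)\to0$ at the
origin and $\varphi$ is integrable away from it. The first integral is nonnegative and increases as $\eps$
decreases, so it vanishes. Hence $u=0$.
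\end{proof}

\begin{thm}\label{thm:inv}
Let $J$ satisfy Condition A. For every $x$, equation \eqref{GLM} with $\gamma=1$ has a unique solution
$B(x,\cdot)\in L_1(0,\iy)$. The function $Q(x)=-2\frac{d}{dx}B(x,0)$ is Hermitian, and
$\int_a^\iy(1+|x|)\|Q\|\,dx<\iy$ for every $a$. Its Jost solution $F_+=e^{i\rho x}E_+$ has kernel $B$, and
$E_+(x,\cdot)$ solves $P_1(J,x)$.
\end{thm}

\begin{proof}
{\bf Step 1: solvability.} Put $\mu(x)=\int_{2x}^\iy\|M'\|$, so that $\|M(2x+\cdot)\|_\iy\le\mu(x)$. The integral
operator $\cM_x$ in \eqref{GLM} has norm at most $\|M(2x+\cdot)\|_1$ in $L_1$. It is compact, because sums of
decaying exponentials are dense in $L_1$ and generate operators of finite rank. If $b+\cM_xb=0$, then $b$
is bounded, so $b\in L_2$. By Lemmas~\ref{lem:four} and~\ref{lem:van}, $b=0$. Thus $I+\cM_x$ is invertible.

{\bf Step 2: the potential.} The map $x\mapsto M(2x+\cdot)\in L_1$ is of class $C^1$ and tends to zero as
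$x\to+\iy$. Hence $(I+\cM_x)^{-1}$ is bounded for $x\ge a$, the map $x\mapsto B(x,\cdot)\in L_1$ is $C^1$, and
$\|B(x,\cdot)\|_1\to0$. Equation \eqref{GLM} and its $x$-derivative show that $B$ is continuous and that
$\|B(x,\cdot)\|_\iy+\|B_x(x,\cdot)\|_1\le c\,\mu(x)$. Differentiating \eqref{GLM} in $x$ at $s=0$, we get
\begin{equation}\label{Q}
Q(x)=4M'(2x)+2\int_0^\iy B_x(x,t)M(2x+t)\,dt+4\int_0^\iy B(x,t)M'(2x+t)\,dt .
\end{equation}
So $\|Q(x)-4M'(2x)\|\le c\,\mu(x)^2$, and the first moment of $Q$ over $(a,\iy)$ is finite by \eqref{tail}.
Next, $M=M^*$, so the adjoint of \eqref{GLM} expresses $M(2x+t)$ through $B^*$. Inserting this into the integral
in \eqref{GLM} at $s=0$ gives
$$
B(x,0)=-M(2x)+\int_0^\iy B(x,t)B(x,t)^*dt+\int_0^\iy\!\!\int_0^\iy B(x,t)M(2x+t+r)B(x,r)^*dr\,dt .
$$
This matrix is Hermitian, and therefore so is $Q$.

{\bf Step 3: the differential equation.} Put $E=I+\int_0^\iy B(x,s)e^{i\rho s}ds$. We claim that
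\begin{equation}\label{ode}
E''+2i\rho E'=QE\quad\text{for }x>a .
\end{equation}
First let $M\in C_0^\iy$ be any function for which $I+\cM_x$ is invertible for $x\ge a$. Then $B$ is smooth and
vanishes for large $2x+s$. The operator $\partial_x-2\partial_s$ annihilates $M(2x+s+t)$, so
$B_x-2B_s+\cM_xB_x=0$. Differentiate in $x$ and integrate the term with $M'$ by parts:
$$
(I+\cM_x)(B_{xx}-2B_{xs})=2B_x(x,0)M(2x+s)=-Q(x)M(2x+s)=(I+\cM_x)(QB).
$$
Thus $B_{xx}-2B_{xs}=QB$, and the Fourier transform of this equation is \eqref{ode}.

In general, choose $M_n\in C_0^\iy$ with $M_n\to M$ and $M_n'\to M'$ in $L_1(2a,\iy)$. For large $n$, the
corresponding inverse operators exist for all $x\ge a$ and converge in norm, uniformly in $x$. So $B_n\to B$ in
$L_1$ and in $L_\iy$, and $\partial_xB_n\to B_x$ in $L_1$, uniformly in $x\ge a$. Hence $E_n\to E$ and $E_n'\to E'$
uniformly, and $Q_n\to Q$ locally in $L_1$ by \eqref{Q}. Equation \eqref{ode}, in integrated form, passes to the limit.

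Thus $e^{i\rho x}E$ solves \eqref{eq}, and $E\to I$, $E'\to0$ as $x\to+\iy$. By \eqref{decay}, $E=E_+$ for
$\rho\in\C_+$, and by continuity for real $\rho$. Lemma~\ref{lem:four} gives the last claim.
\end{proof}

\section{Characterization of the scattering data}

The second condition of \cite{Bon} concerns a collection $J_+=\{S_+,\rho_k,N_k^+\}$.

\medskip

{\bf Condition B.} Some matrix function $D(\rho)$ has the following properties.
\begin{enumerate}
\item[B1.] $D$ is analytic in $\C_+$, and $\rho D(\rho)$ is continuous in $\overline{\C_+}$.
\item[B2.] The zeros of $\det D$ are $\rho_1,\dots,\rho_N$, and
$\lim_{\rho\to\rho_k}(\rho-\rho_k)D(\rho)^{-1}=C_kN_k^+$ with invertible matrices $C_k$.
\item[B3.] $D(\rho)=I+O(\rho^{-1})$ as $|\rho|\to\iy$ in $\overline{\C_+}$.
\item[B4.] $D(\rho)^{-1}=O(1)$ as $\rho\to0$ in $\overline{\C_+}$.
\item[B5.] $(D^*)^{-1}D^{-1}=I-S_+^*S_+$ on $\R\setminus\{0\}$.
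\item[B6.] $\rho(S_+(\rho)+I)D(\rho)\to0$ as $\rho\to0$ along $\R$.
\item[B7.] The function $S_-$ defined by \eqref{S-} has property (R).
\end{enumerate}
The limit in B2 is the definition of the residue used in \cite{Bon}. There B7 is written for the transform
$\frac1{2\pi}\int S_-e^{-i\rho x}d\rho$ on left half-lines, which is the same requirement after the change $x\to-x$.

\begin{thm}[Bondarenko \cite{Bon}]\label{thm:main}
A collection $J_+$ is the right scattering data of a potential satisfying \eqref{class} if and only if it
satisfies Conditions A and B. This potential is unique.
\end{thm}

\begin{proof}
{\bf Necessity.} Lemmas~\ref{lem:S}, \ref{lem:finite}, \ref{lem:res} and Theorem~\ref{thm:GLM} give
Condition A and B1--B6. By \eqref{CD}, the functions $f_\pm=F_\pm(x,\cdot)$ satisfy the first identity in
\eqref{pair}. The second one then says that $S_-$ is the right reflection coefficient of the potential
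$Q(-x)$. So B7 is Theorem~\ref{thm:GLM} for that potential. Uniqueness follows from
Theorems~\ref{thm:GLM} and~\ref{thm:inv}, since $J_+$ determines $B$, and $B$ determines $Q$.

\smallskip

{\bf Sufficiency. Step 1: two potentials.} Put $N_k^-=C_kN_k^+C_k^*$. By Lemma~\ref{lem:alg} and B7, the collection
$J_-=\{S_-,\rho_k,N_k^-\}$ also satisfies Condition A. Apply Theorem~\ref{thm:inv} to $J_+$ and to $J_-$, and
replace $x$ by $-x$ in the second case. We obtain Hermitian potentials $Q_\pm$, with finite first moments on all
half-lines extending to $\pm\iy$, and their Jost solutions $F_\pm=e^{\pm i\rho x}E_\pm$. Here $E_\pm(x,\cdot)$ solves
$P_1(J_\pm,\pm x)$.

{\bf Step 2: a second solution of the left problem.} Fix $x$ and omit it from the arguments. Put
$$
w(\rho)=E_+(-\rho)+E_+(\rho)S_+(\rho)e^{2i\rho x}\in I+\cH,\qquad h=wD .
$$
By B2, $C_kN_k^+D(\rho_k)=0$, so $N_k^+D(\rho_k)=0$. In view of \eqref{P}, the factor $D$ cancels the poles of $w$.
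With $\chi=\rho/(\rho+i)$, conditions B1 and B3 therefore give
$$
\chi(h-I)=(w-I)\chi D+\chi(D-I)\in H^2 .
$$
By B1 and B6, as $\rho\to0$ along $\R$,
$$
\rho h=\bigl[E_+(-\rho)-E_+(\rho)e^{2i\rho x}\bigr]\rho D+E_+(\rho)e^{2i\rho x}\rho(S_++I)D\to0 .
$$
Taking residues in $w=hD^{-1}$, we find
\begin{equation}\label{resh}
h(\rho_k)C_kN_k^+=iE_+(\rho_k)N_k^+e^{2i\rho_kx}.
\end{equation}
Lemma~\ref{lem:alg}, applied to $f_+=e^{i\rho x}E_+$ and $f_-=e^{-i\rho x}h$, yields
$$
h(-\rho)+h(\rho)S_-(\rho)e^{-2i\rho x}=E_+(\rho)\tilde D(\rho)^{-1}.
$$
By B1--B5 and Lemma~\ref{lem:jost}, the right side is bounded on $\R$ and belongs to $I+\cH$. Its residue at
$\rho_k$ is $-E_+(\rho_k)N_k^+C_k^*$, which equals $ih(\rho_k)N_k^-e^{-2i\rho_kx}$ by \eqref{resh}. Thus $h$ solves
$P_1(J_-,-x)$.

{\bf Step 3: matching.} The function $E_-$ solves the same problem and is bounded, and $E_--I\in H^2$. So
$u=h-E_-$ solves $P_0(J_-,-x)$ and meets all the hypotheses of Lemma~\ref{lem:van}. Hence $h=E_-$, that is,
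\begin{equation}\label{final}
F_-(x,\rho)=\bigl[F_+(x,\rho)S_+(\rho)+F_+(x,-\rho)\bigr]D(\rho),\qquad x\in\R,\quad\rho\in\R\setminus\{0\}.
\end{equation}
Consequently, $F_-$ solves \eqref{eq} with both potentials, and $(Q_+(x)-Q_-(x))E_-(x,\rho)=0$ almost everywhere.
Letting $\rho\to\iy$ along the integers, we get $Q_+=Q_-=:Q$, so $Q$ satisfies \eqref{class}.

Comparison of \eqref{final} with \eqref{CD} shows that the given $S_+$ and $D$ are those of $Q$ on the real axis. By
analyticity, the same is true of $D$ in $\C_+$. By B2 and Lemma~\ref{lem:res}, the eigenvalues of $Q$ are the numbers
$\rho_k^2$. Finally, \eqref{resh} with $h=E_-$ is exactly \eqref{weight}, so the $N_k^+$ are the weight matrices of $Q$.
\end{proof}

\end{document}
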